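# Syntomic cohomology and algebraic K-theory of two-periodic Morava K-theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayındır computed $T(2)_*K(ku/p)$ for $p>3$. We treat the rings obtained from connective Morava K-theory $k(n)$ by adjoining a root of $v_n$, at every prime and height and over every finite field of characteristic $p$. Their reduced mod $(p,\dots,v_n)$ syntomic cohomology is a free $\mathbb F_p[v_{n+1}]$-module, and we give the bidegrees of a basis. We also determine $V(n)_*K$ of these rings for $n=1$, $p\ge3$ and for $n=2$, $p\ge11$.

## 1. Introduction

### Previous results

Ausoni and Rognes [AR] computed $V(1)_*K(k(1))$ for $p\ge5$. Its rank over $\mathbb F_p[v_2]$ is $2p^2-2p+8$. Bayındır [B] proved, for $p\ge 5$, that
$$T(2)_*K(ku/p)\cong T(2)_*K(k(1))\otimes_{\mathbb F_p[v_2]}\mathbb F_p[b],\qquad b^{p-1}=-v_2 .$$
Cyclotomic redshift [BCSY] gives an analogous formula at every height for the cyclotomic extension of degree $p-1$. The two-periodic theory, however, has degree $p^n-1$ over $k(n)$.

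Angelini-Knoll, Hahn and Wilson [AHW] computed the syntomic cohomology of $k(n)$ modulo $(p,\dots,v_{n+1})$, and extended [AR] to $p=3$. They propose the two-periodic case as a further project. Angelini-Knoll and Bayındır [AB] obtained cardinality results for the K-groups of rings with polynomial homotopy. They note that no complete computation for Morava K-theory is available beyond height one, even with finite coefficients. Schrimpel [Sc] has computed $V(1)_*K(ku_p)$ at $p=3$.

### Setting

Fix a prime $p$ and $n\ge1$. Put
$$q=p^n,\qquad P=1+p+\dots+p^{n-1},$$
and fix a factorization $q-1=de$. Let $v_i\in MU_*$ be the coefficient of $Z^{p^i}$ in the $p$-series $[p](Z)$.

Let $\mathbb S[x]$ be the free $E_1$-ring on a class of degree $2d$ and weight $1$, with its graded $E_2$-structure [ABM]. Let $R_0$ be a $\mathbb Z/e$-graded $E_1$-$\mathbb S[x]$-algebra with $\pi_*R_0=\mathbb F_p[x]$. The class $v_n\cdot1\in MU_*R_0$ has weight zero and vanishes in $MU_*\mathbb F_p$. It therefore equals $cx^e$ for some $c\in\mathbb F_p$. **We assume $c\neq0$.** For $\mathbb F=\mathbb F_{p^f}$, put
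$$R=\mathbb S_{W(\mathbb F)}\otimes R_0,\qquad \tilde K=\operatorname{fib}\big(K(R)\to K(\mathbb F)\big)^\wedge_p .$$

Examples exist for all $e$ and $c$: adjoin an $e$-th root of $c^{-1}v_n$ to any $E_1$-$MU$-algebra form of $k(n)$, as in [ABM]. The case $e=1$ is $k(n)$, and $e=q-1$ is connective two-periodic Morava K-theory. The ring $ku/p$ of [B] has $n=1$, $e=p-1$ and $c=f=1$.

The *reduced syntomic complexes* are
$$\mathcal S^i=\operatorname{Tot}\,\tau_{[2i-2,2i-1]}(\tilde K\otimes MU^{\otimes\bullet+1}).$$
In §2 we express them as the fibre of $\varphi-\mathrm{can}$. They form a module over the cobar complex $\pi_*MU^{\otimes\bullet+1}$, so they have derived reductions modulo $(p,\dots,v_m)$, as in [HRW]. Put
$$\operatorname{Syn}(R)=\pi_*\big(\mathcal S^*/(p,\dots,v_n)\big).$$
A class of degree $m$ in the $i$-th piece has *bidegree* $(m,w)$, where $w=2i-m$ is its *Adams weight*. When the Smith–Toda complex $V(n)$ exists, $\operatorname{Syn}(R)$ is the $E_2$-page of a spectral sequence for $V(n)_*\tilde K$. Its differentials have bidegrees $(-1,3),(-1,5),\dots$.

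### Results

For $a\ge1$, let $\rho_a\in\{0,\dots,p-1\}$ be the residue of $da$ modulo $p$, and put $\tau_a=(p-1)qa/e$. For $J\subseteq\{0,\dots,n-1\}$, put $p_J=\sum_{i\in J}p^i$. For $l\in\mathbb Z$ and $\nu\in\{0,1\}$, put
$$\|a,l,J,\nu\|=\big(2(da+l+p\,p_J)+\nu-|J|,\ \ \nu-|J|\big).$$
Call $(l,J,\nu)$ *positive* if
$$1-\nu\le (l\bmod q)\le q-1-(p-1)p_J .$$
Let $\Omega$ be the set of $r\in\{1,\dots,p-1\}$ such that $((-1)^{n-1}cx^e)^r$ is a $(p-1)$-st power in $\mathbb F[x]$.

**Theorem A.** *For all $p$ and $n$, there is an isomorphism of $\mathbb F_p[v_{n+1}]$-modules $\operatorname{Syn}(R)\cong\mathbb F_p[v_{n+1}]\otimes W$. The space $W$ is the direct sum of the following, where $1\le a\le e$.*

1. *A copy of $\mathbb F$ in bidegree $\|a,l,J,\nu\|$ for each positive $(l,J,\nu)$ with $0\le l<\tau_a$ and $l\ne\rho_aq$.*
2. *A copy of $\mathbb F$ in bidegree $\|a,l,J,\nu\|+(-1,1)$ for each non-positive $(l,J,\nu)$ with $\tau_a<l\le(p-1)q$ and $l\neq\rho_aq$.*
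3. *For each $r\in\Omega$ and all $J,\nu$, a copy of $\mathbb F_p$ in bidegree $\|\tfrac{er}{p-1},rq,J,\nu\|$, and another in that bidegree plus $(-1,1)$.*

*With $m_a=da\bmod P$, the rank is*
$$f\sum_{a=1}^e\Big(2^n(p^{n+1}-1)-2(p-1)\sum_J|p_J-m_a|\Big)+2^{n+2}|\Omega| .$$
*In the two-periodic case this equals*
$$2^nf\,\frac{p\,(p^n-1)(p^{n+1}-1)}{p+1}+2^{n+2}|\Omega| .$$

**Theorem B.** *Suppose $n=1$ and $p\ge3$, or $n=2$ and $p\ge11$. Then $V(n)_*\tilde K\cong\mathbb F_p[v_{n+1}]\otimes W$, and there is a short exact sequence*
$$0\to \mathbb F_p[v_{n+1}]\otimes W\to V(n)_*K(R)\to V(n)_*\mathbb Z\to0 .$$
*These are statements about $\mathbb F_p[v_{n+1}]$-modules, or about $\mathbb F_3[v_2^9]$-modules when $p=3$.*

By purity [LMMT], Theorem B also determines $v_{n+1}^{-1}V(n)_*K(R[x^{-1}])$.

For $ku/p$, Theorem B removes the localization at $v_2$ from [B] and includes $p=3$. The dimension of $W$ is $(p-1)(2p^2-2p+8)$, in agreement with [AR] and [B].

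At height two, over $\mathbb F_p$, the rank is $4p^2(p-1)+16$ for $k(2)$. For the two-periodic theory it is $4p(p-1)(p^3-1)+16|\Omega|$. For $p\ge11$ the second number exceeds $p^2-1$ times the first. So, unlike at height one, the two-periodic answer is not $e$ shifted copies of the answer for $k(n)$.

We do not treat $E_1$-structures that lack the $\mathbb Z/e$-grading. Outside the range of Theorem B we compute syntomic cohomology only.

**Sources of the method.** The Postnikov filtration and its parity properties appear in [AB]. The strategy of first reducing modulo $v_{n+1}$ comes from [HRW]. Cap products and the classes $\bar\varepsilon_i$ are used in [AHW]. The analysis of the graded Frobenius follows [Sp], and the whole calculation is guided by the case of local fields [LW].

We do not use the computations of [AR], [B] or [AHW], or a comparison with the $\mathrm{THH}(MU)$-based filtration of [AHW]. As a check, for $p=n=2$ and $e=f=1$, family 1 reproduces the bidegrees of the sixteen classes $t^j\bar\varepsilon_S\lambda_3$ with $j>0$ in [AHW, Figure 1].

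## 2. Filtrations

Until §6 we take $\mathbb F=\mathbb F_p$. Write $\mathsf T=\mathrm{THH}(\mathbb F_p)$. We use the following facts from [NS, §IV.4]. There is a map of cyclotomic $E_\infty$-rings $j:\mathbb Z^{\rm triv}\to\mathsf T$, and
$$\pi_*\mathsf T=\mathbb F_p[\mu],\qquad \pi_*\mathsf T^{hS^1}=\mathbb Z_p[\mu,t]/(t\mu-p),\qquad \pi_*\mathsf T^{tC_p}=\mathbb F_p[t^{\pm1}].$$
We take $t$ from $\mathbb Z^{hS^1}$. Then $\varphi(t)=pt$ and $\varphi(\mu)=t^{-1}$.

### The weight filtration

Filter $R$ by $\tau_{\ge 2da}R$ and $\mathbb S[x]$ by powers of $x$. By connectivity, the action of $\mathbb S[x]$ respects these filtrations. It identifies $\operatorname{gr}R$ with $\mathbb F_p\otimes\mathbb S[x]$.

Apply filtered and graded THH [AMMN, Appendix A]. Let $F^a$ be the summand of weight $a\bmod e$ in the $a$-th stage. We obtain $S^1$-equivariant cofibre sequences
$$F^{a+e}\to F^a\to G_a,\qquad G_0=\mathsf T,\quad G_a=\mathsf T\otimes\big(S^1_+\wedge_{C_a}(S^{2d})^{\wedge a}\big).\tag{2.1}$$
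The spectrum $F^a$ is $2da$-connective. There are compatible Frobenius maps $F^a\to(F^{pa})^{tC_p}$ and $G_a\to G_{pa}^{tC_p}$. Multiplication by $x$ gives a nonequivariant map from (2.1) for $a$ to (2.1) for $a+1$. By [DGM],
$$\tilde K=\mathrm{TC}(X),\qquad X=\bigoplus_{a=1}^eF^a .$$

For $a\ge1$, the Thom isomorphism gives $G_a\simeq\Sigma^{2da}\mathsf T\otimes(S^1/C_a)_+$. Hence
$$G_a^{hS^1}\simeq\Sigma^{2da+1}\,\mathsf T^{hS^1}/(at).\tag{2.2}$$
The same holds with $\mathsf T\otimes MU^{\otimes k}$ in place of $\mathsf T$, where $MU$ has the trivial cyclotomic structure. The ring $\pi_*(\mathsf T\otimes MU^{\otimes k})^{hS^1}$ is even, and it has no $p$-torsion or $t$-torsion. Passing to the limit over the weight filtration gives:

$(*)$ For $a\ge1$ and $Y=G_a$ or $F^a$, the spectra $(Y\otimes MU^{\otimes k})^{hS^1}$ and $(Y\otimes MU^{\otimes k})^{tS^1}$ have homotopy only in odd degrees.

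### Coefficients

Put $I=(p,\dots,v_{n+1})$. Apply $\operatorname{Tot}\tau_{[2i-1,2i]}$ to
$$Y\otimes MU^{\otimes\bullet+1},\qquad (Y\otimes MU^{\otimes\bullet+1})^{hS^1},\qquad (Y\otimes MU^{\otimes\bullet+1})^{tS^1},$$
reduce modulo $I$, and take homotopy groups. Call the resulting bigraded groups $H(Y)$, $H^h(Y)$ and $H^t(Y)$.

These truncations preserve a cofibre sequence if its boundary map vanishes on odd homotopy. By $(*)$, this applies to the fixed points and Tate constructions of (2.1). It also applies to (2.1) itself, because by $(*)$ all odd classes lift to the fixed points. For $a=0$ it applies because $G_0$ is even.

For the same reason, the skeleta of $BS^1$ give complete filtrations $\operatorname{Fil}^*$ and spectral sequences
$$H(Y)[t]\Rightarrow H^h(Y),\qquad H(Y)[t^{\pm1}]\Rightarrow H^t(Y).$$
We call these the *$t$-spectral sequences*. For $Y=G_a$ we write their first differential as $t\sigma$. They will collapse at $E_2$, and so converge strongly.

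The functor TC is exact and lowers connectivity by at most one [CMM, §2]. It therefore commutes with tensoring $X$ with $MU^{\otimes k}$. By $(*)$ and the formula for TC in [NS], the groups $\pi_*(\mathcal S^*/I)$ lie in a long exact sequence with the map
$$\varphi-\mathrm{can}:\ \bigoplus_{a=1}^eH^h(F^a)\longrightarrow\bigoplus_{a=1}^eH^t(F^a).\tag{2.3}$$

## 3. The graded pieces

**Lemma 1.** *We have $H(\mathsf T)=\mathbb F_p[\mu]\otimes\Lambda(\varepsilon_0,\dots,\varepsilon_{n+1})$. Here $\varepsilon_i$ has bidegree $(2p^i-1,-1)$ and comes from the nonequivariant unit $\iota:\mathbb F_p\to\mathsf T$. Also $H(\mathbb Z)=\bar\Lambda:=\Lambda(\bar\varepsilon_1,\dots,\bar\varepsilon_{n+1})$, and under $j$,*
$$\bar\varepsilon_i=\varepsilon_i-\mu^{(p-1)p^{i-1}}\varepsilon_{i-1}.\tag{3.1}$$

*Proof.* Let $E=\mathbb F_p$ or $\mathsf T$. The comodule $MU_*E$ is killed by $I$, and its cohomology is $E_*$. Its Tor groups with $MU_*/I$ form the exterior algebra on $I/I^2\otimes MU_*E$.

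Modulo $I^2$ and terms of degree at least $p^{n+2}$, the series $[p](Z)$ turns formal sums into ordinary sums. Let $z$ be the additive coordinate supplied by $\iota$. Then
$$[p](Z)=\sum_{i\le n+1}\varepsilon_iz^{p^i}\quad\text{with}\quad\varepsilon_i\in I/I^2\otimes MU_*E.$$
Modulo $I^2$, the left side is unchanged by strict coordinate changes, so the $\varepsilon_i$ are primitive. Moreover $\varepsilon_i\equiv v_i\otimes1$ modulo the span of $p,\dots,v_{i-1}$, so they form a basis. This computes $H(E)$.

Since $p$ acts by zero, $H(\mathbb Z)$ injects into $H(\mathbb F_p)$ with half its dimension. For $i\ge1$ the class $\varepsilon_i$ lifts, because the obstruction lies in Adams weight zero and positive degree. This computes $H(\mathbb Z)$. It also shows that $[p](Z)=\sum\bar\varepsilon_i\bar z^{p^i}$, where $\bar z$ is the coordinate supplied by $j$ and $\bar\varepsilon_0=\varepsilon_0$.

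Now consider $\psi:\mathsf T\xrightarrow{\varphi}\mathsf T^{tC_p}\to\mathbb F_p^{tC_p}$. It is injective on homotopy and sends $\mu$ to $t^{-1}$. The map $\psi j$ is the trivial map. The map $\psi\iota$ is the Tate-valued Frobenius, which induces the total Steenrod operation [NS, §§IV.1–IV.2]. On the first Chern class $\bar z$, this operation gives
$$\prod_{i\in\mathbb F_p}(\bar z+it)\Big/\prod_{i\ne0}it=\bar z-t^{1-p}\bar z^p .$$
Thus $z=\bar z-\mu^{p-1}\bar z^p$. Comparing the two expansions of $[p](Z)$ gives (3.1). ∎

The Adams–Novikov spectral sequence of $\mathsf T$ is concentrated on the zero line. So before reduction modulo $I$, our constructions return the homotopy groups of $\mathsf T$, $\mathsf T^{hS^1}$ and $\mathsf T^{tS^1}$. By (2.2), the same holds for $G_a$. These objects and their Frobenius maps are $\mathbb Z$-linear through $j$. Hence
$$H(G_a)=\bar\Lambda\otimes\pi_*(G_a/p),\tag{3.2}$$
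and likewise for $H^h$ and $H^t$, compatibly with $\varphi$.

Write $x^a\delta=x^{a-1}\sigma(x)$, so that $\delta$ has bidegree $(1,1)$, and write $\partial_i=\partial/\partial\varepsilon_i$. The relation $t\mu=p$ gives $\sigma\varepsilon_0=\mu$. Also $\sigma\mu=\sigma\bar\varepsilon_i=0$. By (3.1), for $a\ge1$,
$$H(G_a)=x^a\,\mathbb F_p[\mu]\otimes\Lambda(\varepsilon_0,\dots,\varepsilon_{n+1},\delta),\qquad \sigma=\sum_i\mu^{p^i}\partial_i+a\delta.\tag{3.3}$$

If $p\nmid a$, then $\sigma$ is acyclic and $H^t(G_a)=0$. If $p\mid a$, then (2.2) shows that the $t$-spectral sequences collapse at $E_2$. In that case $H^t(G_a)$ has a basis of elements $t^i\bar\varepsilon_Sx^a\delta^\nu$ of filtration $i$, with $S\subseteq\{1,\dots,n+1\}$.

The kernel of $\sigma$ on $H(G_a)[\mu^{-1}]$ is free over $\mathbb F_p[\mu^{\pm1}]\otimes\bar\Lambda$ on
$$g_0=x^a(1-a\mu^{-1}\varepsilon_0\delta),\qquad g_1=x^a\delta .$$

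**Lemma 2.** *The map $\varphi:H^h(G_a)\to H^t(G_{pa})$ is the natural map to this kernel, followed by an isomorphism*
$$\Phi(\mu^k\bar\varepsilon_Sg_\nu)=\lambda_\nu\, t^{(p-1)da-k}\,\bar\varepsilon_Sx^{pa}\delta^\nu,\qquad\lambda_\nu\in\mathbb F_p^\times .$$
*If $p\nmid a$, then $\lambda_0=\lambda_1=(-1)^{da}$.*

*Proof.* By (3.2) we may work in mod $p$ homotopy. If $p\nmid a$, the source is free over $\mathbb F_p[\mu]$ on $\mu g_0$ and $g_1$. If $p\mid a$, it is free over $\mathbb F_p[\mu,t]/(t\mu)$ on $g_0$ and $g_1$. The target has dimension one in each degree.

The Frobenius of $\mathrm{THH}(\mathbb S[x])$ comes from the inclusion of $S^1_+\wedge_{C_a}(S^{2d})^{\wedge a}$ as the $C_p$-fixed points of the corresponding finite complex for $pa$ [NS, §IV.3]. Free cells do not affect the Tate construction, and $\mathsf T\to\mathsf T^{tC_p}$ is a connective cover. So $\varphi$ is bijective in high degrees. The first assertion now follows from $\varphi(\mu)=t^{-1}$ and $\varphi(t)\equiv0$ mod $p$.

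Suppose $p\nmid a$. Compose $\varphi$ with the map $G_{pa}^{tC_p}\to\Sigma^{2dpa}\mathsf T^{tC_p}$ that collapses $S^1/C_{pa}$. The integral class $x^a\delta$ maps to zero, by parity. The class $x^a$ maps to the Euler class of $da$ copies of the reduced complex regular representation of $C_p$, which is $(-t^{p-1})^{da}$. Hence $\lambda_0=(-1)^{da}$.

Finally, $\varphi$ commutes with the mod $p$ Bockstein $\partial_0$. In the source, $\partial_0(\mu g_0)=-ag_1$. In the target, the integral differential $x^{pa}\mapsto pa\,t\,x^{pa}\delta$ gives $\partial_0(x^{pa})=-a\,t\,x^{pa}\delta$. Thus $\lambda_1=\lambda_0$. ∎

Put $\kappa=\mu^q$. Let $M$ be the span of the $\mu^k\varepsilon_J$ with $0\le k<q$ and $J\subseteq\{0,\dots,n-1\}$. We regard $H(G_a)$ as
$$x^a\,\mathbb F_p[\kappa]\otimes M\otimes\Lambda(\varepsilon_n,\varepsilon_{n+1},\delta).$$
Define operators $\sigma_0,\sigma_1$ on $M$ by $\sum_{i<n}\mu^{p^i}\partial_i=\sigma_0+\kappa\sigma_1$. Then
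$$\sigma=\sigma_0+\kappa(\sigma_1+\partial_n)+\kappa^p\partial_{n+1}+a\delta .$$
Let $D:H(G_a)\to H(G_{a+e})$ be the first differential of the weight filtration, and write $\partial_\kappa=d/d\kappa$.

**Lemma 3.** *We have*
$$D=c\,(x^e\partial_\kappa\,\sigma-\sigma\, x^e\partial_\kappa)=cx^e(\partial_n+\sigma_1-e\delta\,\partial_\kappa).$$

*Proof.* The second equality is a direct calculation. The operators $D$ and $\sigma$ anticommute, because they are the boundary maps of a $3\times3$ diagram.

First let $a=0$. Let $A$ be the weight-zero part of $R$, so that $\pi_*A=\mathbb F_p[y]$ with $y=x^e$. Since $p\nmid e$, the first positive graded piece of $\mathrm{THH}(A)$ maps by an equivalence to $G_e$. Write
$$D(u)=y\,D'(u)+\sigma(y)\,\vartheta(u).$$

Consider the filtered map from $\mathrm{THH}(A)$ to
$$\mathrm{THH}(A;\mathbb F_p)=\mathbb F_p\otimes_{\mathbb F_p\otimes\mathbb F_p}(\mathbb F_p\otimes_A\mathbb F_p).$$
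On graded pieces it kills $y$ and retains $\sigma(y)$. So $\vartheta$ is induced by the boundary map $\mathbb F_p\to\Sigma^{2q}\mathbb F_p$ of the two-stage bimodule $\mathbb F_p\otimes_A\mathbb F_p$.

It follows that $\vartheta$ is linear over the $\varepsilon_i$. It also follows that on $\pi_*\mathsf T$ it is a comodule endomorphism of the coalgebra $\mathbb F_p[\mu]$, in which $\mu$ is primitive. Such an endomorphism of degree $-2q$ is a multiple of $\mu^k\mapsto\binom kq\mu^{k-q}$. By Lucas's theorem, $\vartheta=c'\partial_\kappa$ for a scalar $c'$.

The coefficient of $\sigma(y)$ in $D\sigma+\sigma D=0$ gives $D'=\sigma\vartheta-\vartheta\sigma$. In particular $D'\varepsilon_n=-c'$.

We can also compute $D\varepsilon_n$ in the Postnikov filtration of $A$ itself. In $MU_*A$, the classes $p,\dots,v_{n-1}$ vanish for degree reasons, and $v_n=cy$. The description of $\varepsilon_n$ in Lemma 1 therefore gives $D\varepsilon_n=cy$. So $c'=-c$, which proves the formula for $a=0$.

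Both sides of the formula commute with $x$ and anticommute with $\sigma$. Under these two operations, $H(G_0)$ generates every $H(G_a)$. ∎

## 4. An adapted basis

Put
$$U=\mathbb F_p[\mu^{\pm1}]\otimes\Lambda(\varepsilon_0,\dots,\varepsilon_{n-1},\delta)=\bigoplus_{s\in\mathbb Z}U_s,\qquad U_s=\kappa^sM\otimes\Lambda(\delta).$$
Give $U_s$ the differential $\nabla_a=\sigma_0+(a+es)\delta$. Since $de\equiv-1$ mod $p$, the scalar $a+es$ vanishes exactly when $s\equiv\rho_a$ mod $p$.

Define the *level* of the monomial $\mu^h\varepsilon_J\delta^\nu$ to be $l=h-(p-1)p_J$. We index monomials by $(l,J,\nu)$, and always write
$$l=sq+k,\qquad -(p-1)p_J\le k\le q-1-(p-1)p_J .$$
The monomial then lies in $U_s$. It is positive exactly when $k>0$, or $k=0$ and $\nu=1$.

Put
$$z_J=\prod_{i\in J}\big(\mu^{(p-1)p^i}\varepsilon_i-\varepsilon_{i+1}\big)\in M,$$
with $\varepsilon_n$ read as zero. This is the monomial $(0,J,0)$ plus terms of lower level.

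**Lemma 4.** *For $0\le s<p$, the space $U_s$ has a homogeneous basis $u_a(l,J,\nu)$ with the following properties.*

- *Each $u_a(l,J,\nu)$ is the monomial $(l,J,\nu)$ plus terms of lower level.*
- *The $\nabla_a$-boundaries are spanned by the positive basis vectors with $l\ne\rho_aq$.*
- *The cycles are spanned by these and, for $s=\rho_a$, the vectors $u_a(\rho_aq,J,\nu)=\kappa^{\rho_a}z_J\delta^\nu$.*

*Proof.* Regard $(M,\sigma_0)$ as the differential graded algebra $\mathbb F_p[\mu]/(\mu^q)\otimes\Lambda(\varepsilon_0,\dots,\varepsilon_{n-1})$ with $\sigma_0\varepsilon_i=\mu^{p^i}$. For $k\ge0$ in the range above, $\mu^kz_J$ is a cycle with leading monomial $(k,J,0)$. For $k>0$ it is the boundary of $\varepsilon_0\mu^{k-1}z_J$.

Complementing $J$ shows that $M$ has equally many monomials with $k>0$ and with $k<0$. So the numbers of independent cycles and independent boundaries just found add up to $\dim M$. They are therefore bases of the cycles and of the boundaries. This settles $s=\rho_a$.

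For $s\ne\rho_a$, the complex $U_s$ is acyclic, so its cycles have dimension $\dim M$. By the same count, a basis of the cycles consists of $\kappa^s\mu^kz_J\delta$ for $k\ge0$, together with
$$\kappa^s\big(\mu^kz_J+(a+es)\,\delta\,\varepsilon_0\mu^{k-1}z_J\big)\qquad(k>0).$$
The second summand here has lower level than the first. In both cases, complete the basis with the remaining monomials. ∎

For other $s$, let $u_a(l,J,\nu)$ be the monomial itself. Define
$$B_a=\bigoplus_{0\le s<p}\nabla_aU_s\ \oplus\ \bigoplus_{s\ge p}U_s .$$
This subspace is spanned by basis vectors. So is the span of the monomials of level at most any given bound.

## 5. The Frobenius and canonical maps

Let $\pi:H(G_a)[\mu^{-1}]\to U$ set $\varepsilon_n=\varepsilon_{n+1}=0$ and drop the factor $x^a$. By (3.1),
$$\pi(\bar\varepsilon_{n+1})=0,\qquad \pi(\bar\varepsilon_{J+1})=(-1)^{|J|}z_J .$$

**Proposition 5.** *Let $a\ge1$.*

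1. *$H(F^a)$ is the kernel of $D$ on $H(G_a)$. The map $\pi$ is injective on its $\sigma$-cycles. It carries the boundaries onto $B_a$, and the cycles onto $B_a\oplus\langle\kappa^{\rho_a}z_J\delta^\nu\rangle$. A cycle whose image lies in $\bigoplus_{s<p}U_s$ does not involve $\varepsilon_{n+1}$.*
2. *If $p\mid a$, then $H^t(F^a)\to H^t(G_a)$ is injective on associated graded groups. The graded image is spanned by the $t^i\bar\varepsilon_Sx^a\delta^\nu$ with $S\subseteq\{1,\dots,n\}$.*
3. *If $p\nmid a$, then $H^t(F^{a+e})\to H^t(F^a)$ is an isomorphism carrying $\operatorname{Fil}^i$ onto $\operatorname{Fil}^{i+1}$. On associated graded groups, with cycles named by their images under $\pi$, it is*
$$x^{a+e}u\longmapsto-c^{-1}t\,x^a\kappa u .$$
4. *$H^h(F^a)$ is the group of pairs $(y,y')$, with $y$ a $\sigma$-cycle in $H(F^a)$ and $y'\in\operatorname{Fil}^0H^t(F^a)$, that have the same class in $\sigma$-homology. Moreover $\mathrm{can}(y,y')=y'$.*

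*Proof.* (1) By Lemma 3, multiplication by $c^{-1}x^{-e}\varepsilon_n$ contracts the complex
$$H(G_a)\to H(G_{a+e})\to H(G_{a+2e})\to\cdots$$
away from its first term. The weight filtration is finite in each bidegree, by connectivity. So $H(F^a)=\ker D$. By naturality, the first $t$-differential for $F^a$ is the restriction of $t\sigma$.

An element of $\ker D$ is determined by its part not involving $\varepsilon_n$, and that part is arbitrary. Write it as $x^a(u+\varepsilon_{n+1}u')$ with $u,u'\in\bigoplus_{s\ge0}U_s$.

On $\ker D$ we have $\kappa(\sigma_1+\partial_n)=e\delta\kappa\partial_\kappa$. In these coordinates, therefore,
$$\sigma=\nabla_a+\kappa^p\partial_{n+1}.$$
The cycle condition is $\nabla_au+\kappa^pu'=0$. The assertions of (1) now follow from Lemma 4.

(2) Here $\rho_a=0$. For $S\subseteq\{1,\dots,n\}$, the class $\bar\varepsilon_Sx^a\delta^\nu$ is killed by $\sigma$ and by $\partial_\kappa$, and hence by $D$. By (1), these classes form a basis of the $\sigma$-homology. So the $E_2$-page for $H^t(F^a)$ injects into that for $H^t(G_a)$, and the spectral sequence collapses.

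(3) The map is bijective because $H^t(G_a)=0$. We prove the rest, together with collapse at $E_2$, by induction on $\rho_a=\rho_{a+e}+1$.

Model the Tate constructions of (2.1) by an exact sequence of filtered complexes $C'\to C\to C''$, with differential $\mathrm d$. Let $w\in\operatorname{Fil}^iC'$ be a cycle with leading term $t^i\bar w$. The map $H(F^{a+e})\to H(F^a)$ is zero by (1). So
$$w=\mathrm d h+w_1,\qquad h\in\operatorname{Fil}^iC,\quad w_1\in\operatorname{Fil}^{i+1}C.$$
The leading term $t^i\bar h$ of the image of $h$ in $C''$ satisfies $D\bar h=\bar w$. The leading term of $w_1$ is then $-t^{i+1}\sigma\bar h$.

Changing $\bar h$ by an element of $\ker D$ changes $\sigma\bar h$ by a boundary. So we may compute with $\bar h=c^{-1}x^{-e}\varepsilon_n\bar w$, and we obtain $\pi(\sigma\bar h)=c^{-1}\kappa\,\pi(\bar w)$. This is the stated formula.

By (1), the formula is a bijection of $E_2$-pages. Thus every $E_2$-class for $F^a$ is represented by a cycle. The spectral sequence collapses, and the filtration shifts by exactly one.

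(4) The fixed point $E_2$-page is $\ker\sigma$ in filtration zero. In positive filtration it agrees with the Tate $E_2$-page. It therefore collapses too, and $\mathrm{can}$ is an isomorphism on $\operatorname{Fil}^1$. ∎

Now let $1\le a\le e$. Write
$$pa=a'+er_a\quad\text{with }1\le a'\le e,\qquad\text{and put}\quad\theta_a=(p-1)da+r_a .$$
Then $a\mapsto a'$ is a permutation, $r_a=\rho_{a'}$, and $0<\theta_a\le(p-1)q$. Put $V_a=H^t(F^{a'})$.

**Proposition 6.** *There is an isomorphism $V_a\cong x^aU$ with the following properties.*

- *$\operatorname{Fil}^iV_a$ is spanned by the monomials of level at most $\theta_a-i$.*
- *The map $\varphi:H^h(F^a)\to V_a$ sends $(y,y')$ to $\pi(y)$.*
- *The class $x^{a'}\kappa^{r_a}z_J\delta^\nu\in\operatorname{gr}^0V_a$ is represented by $\gamma\,u_a(\theta_a,J,\nu)$ for a unit $\gamma\in\mathbb F_p^\times$. If $a'=a$, then $\gamma=((-1)^{n-1}c)^{r_a}$.*

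*Proof.* Applying Proposition 5(3) a total of $r_a$ times identifies $V_a$ with $H^t(F^{pa})$, with a filtration shift of $r_a$. Map this to $H^t(G_{pa})$ and apply $\pi\Phi^{-1}$.

The basis element $t^i\bar\varepsilon_Sx^{pa}\delta^\nu$ goes to zero if $n+1\in S$. If $S=J+1$, it goes to $(-1)^{|J|}\lambda_\nu^{-1}$ times the monomial $((p-1)da-i,J,\nu)$, plus terms of lower level. By Proposition 5(2), the composite is filtered and is bijective on associated graded groups. The filtrations are finite in each degree, so it is a filtered isomorphism.

The formula for $\varphi$ follows from Lemma 2. Proposition 5(3) gives $\gamma=(-c)^{r_a}\lambda_\nu^{-1}$.

If $a'=a$, then $(p-1)a=er_a$, so $p\nmid a$ and $da=r_aP$. Hence $\lambda_\nu=(-1)^{r_aP}$, which equals $(-1)^{r_an}$ in $\mathbb F_p$. ∎

From now on we view $u_a(l,J,\nu)$ in $V_a$, where it has bidegree $\|a,l,J,\nu\|$.

## 6. The calculation modulo $v_{n+1}$

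Return to general $\mathbb F$. The $p$-completed THH of $\mathbb S_{W(\mathbb F)}$ is $\mathbb S_{W(\mathbb F)}$, with trivial circle action and a Frobenius lifting that of $\mathbb F$. So all the groups above are tensored with $\mathbb F$. The map $\mathrm{can}$ is linear, and $\varphi$ is $p$-semilinear.

**Proposition 7.** *The bigraded group $\pi_*(\mathcal S^*/I)$ is isomorphic to $W$. The kernel of (2.3) gives family 1 and the first copies in family 3. The cokernel gives the rest.*

*Proof.* By Propositions 5(4) and 6, the source of (2.3) has a basis with three kinds of vectors.

- For each basis vector $u\in B_a$, one vector with $\varphi=u$ and $\mathrm{can}=0$.
- For each $u=u_a(l,J,\nu)$ with $l<\theta_a$, one vector with $\varphi=0$ and $\mathrm{can}=u$.
- For each $(a,J,\nu)$, one *linking vector* with $\varphi=u_{a'}(r_aq,J,\nu)$ and $\mathrm{can}=\gamma u_a(\theta_a,J,\nu)$.

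The definitions give
$$\theta_a=r_aq+d(a'-a),\qquad \tau_a=\theta_a+\frac{a'-a}{e},\qquad \theta_{a'}-r_aq=pd(a'-a)+r_{a'}-r_a.\tag{6.1}$$
If $a'\ne a$, it follows that $\theta_a$ is not divisible by $q$, and that $\theta_{a'}-r_aq$ has the sign of $a'-a$. In particular, no target basis vector meets two linking vectors. So (2.3) is a direct sum of blocks of the following three types.

*A single target vector $u=u_a(l,J,\nu)$ with $l\notin\{\theta_a,\rho_aq\}$.* The line $\mathbb Fu$ receives bijections from zero, one or two source lines. There is a kernel $\mathbb F$ exactly when $u\in B_a$ and $l<\tau_a$. There is a cokernel $\mathbb F$ exactly when $u\notin B_a$ and $l>\tau_a$.

*A linking vector with $a'\ne a$.* The target vectors are $u=u_a(\theta_a,J,\nu)$ and $u'=u_{a'}(r_aq,J,\nu)$. Note that $u'\notin B_{a'}$.

- If $a'>a$, then $u'$ is also hit by a vector of the second kind. The block is surjective, and it has kernel $\mathbb F$ exactly when $u\in B_a$.
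- If $a'<a$, only the linking vector hits $u'$. The block is injective, and it has cokernel $\mathbb Fu$ exactly when $u\notin B_a$.

By (6.1), this is the rule of the first type, applied to $l=\theta_a$.

*A linking vector with $a'=a$.* Here $a=er/(p-1)$ with $r=r_a$, and $\theta_a=\tau_a=\rho_aq=rq$. The block is the map $\xi\mapsto\xi^p-\gamma\xi$ on $\mathbb F$. Its kernel and cokernel are $\mathbb F_p$ if $\gamma$ is a $(p-1)$-st power in $\mathbb F$, and zero otherwise. This gives family 3.

Finally, basis vectors with $l<0$ are not in $B_a$, and those with $l>(p-1)q$ are in $B_a$. Neither kind contributes. In the remaining range, a vector with $l\ne\rho_aq$ lies in $B_a$ exactly when it is positive. The boundary map shifts cokernel bidegrees by $(-1,1)$. ∎

## 7. Proof of Theorem A

### Freeness

Write $v=v_{n+1}$. We have $\mathcal S^i=0$ for $i\le0$. By Proposition 7 and the graded Nakayama lemma, $\operatorname{Syn}(R)$ is finitely generated over $\mathbb F_p[v]$. It remains to exclude torsion.

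Call $(m-w)/2$ the *index* of the bidegree $(m,w)$. The vector $u_a(l,J,\nu)$ has index $da+N$, where $N=l+p\,p_J$. All indices in $W$ lie in $[0,\ pq-1+pP]$, and $pP\le pq-2$.

A summand $\mathbb F_p[v]/v^h$ would give two classes modulo $v$ whose indices differ by $h(pq-1)+1$. This forces $h=1$. So it suffices to show that the first $v$-Bockstein $\beta$ vanishes on $\pi_*(\mathcal S^*/I)$.

The operator $\beta$ lowers the index by $pq$. It acts naturally on $H$, $H^h$ and $H^t$, and hence on the kernel and cokernel of (2.3).

*Step 1: $\beta$ vanishes on the kernel.* Let $(y_a)$ lie in the kernel. Then $\varphi y_a=\mathrm{can}\,y_{a'}$ has level at most $\theta_a\le(p-1)q$, so it lies in $\bigoplus_{s<p}U_s$. By Proposition 5(1), the image of $y_a$ in $H(G_a)$ does not involve $\varepsilon_{n+1}$. That image is thus the reduction of a class modulo $(p,\dots,v_n)$, and $\beta$ kills it.

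Hence $\beta y_a$ has zero image in $H(F^a)$, and $\varphi\beta y_a=0$, for every $a$. Then also $\mathrm{can}\,\beta y_{a'}=0$. Proposition 5(4) gives $\beta y_a=0$ for every $a$.

*Step 2: $\beta$ vanishes on the cokernel.* The cokernel is spanned by multiples of vectors in the $V_a$ with
$$N\le(p-1)q+pP=pq+P-1.$$
Their Bocksteins lie in the same $V_a$ and have $N\le P-1<q$.

A basis vector with $N<q$ has $s\le0$. So either $l\le0<\theta_a$, or $s=0$ and $k>0$. In both cases all its multiples lie in the image of $\varphi-\mathrm{can}$.

*Step 3: the induced map from the kernel to the cokernel vanishes.* The labels of cokernel classes have $k\le0<l$. Hence $s\ge1$ and $N\ge q$, so these classes have index at least $q$ in $W$.

The labels of kernel classes have $k\ge0$. If $l<(p-1)q$, then $s\le p-2$ and $N\le(p-1)q-1+P$. The index is then at most $pq-2+P$. The Bockstein has index at most $P-2<q$, so it is zero.

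The only remaining kernel classes have $a=e$ and $l=(p-1)q$. The part with $a=e$ is a direct summand of (2.3). Its cokernel consists of classes from family 3, of index at least $pq-2$. The Bocksteins in question have index at most $pP-1<pq-2$, so they too vanish.

Thus $\operatorname{Syn}(R)\cong\mathbb F_p[v]\otimes W$.

### The rank

Fix $a$ and count the labels in families 1 and 2.

For each $J$, each $l=sq$ with $0\le s<p$ and $s\ne\rho_a$ contributes for exactly one value of $\nu$. This gives $2^n(p-1)$ labels.

The other values of $l$ form $p-1$ intervals $\{hq+1,\dots,hq+q-1\}$, for $0\le h\le p-2$. In each interval, the first $(p-1)p_{J^c}$ values are positive and the last $(p-1)p_J$ are not. For $a<e$ we have
$$\lfloor\tau_a\rfloor=h_0q+(p-1)m_a,\qquad h_0=\lfloor da/P\rfloor .$$
For $a=e$, use $h_0=p-2$ and replace $m_a=0$ by $P$. By complementation, this does not change $\sum_J|p_J-m_a|$.

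Summed over $J$ and $\nu$, each interval with $h\neq h_0$ contributes $2^n(q-1)$. For each $J$ and $\nu$, the interval $h_0$ contributes $q-1-(p-1)|p_{J^c}-m_a|$. The total is
$$2^n(p-1)+2^np(q-1)-2(p-1)\sum_J|p_J-m_a| ,$$
which is the summand in Theorem A.

If $d=1$, then $m_a$ takes each value in $\{0,\dots,P-1\}$ exactly $p-1$ times. Using complementation again,
$$\sum_J\sum_{m=0}^{P-1}|p_J-m|=\sum_J\left[\binom{p_J+1}2+\binom{P-p_J}2\right]=\sum_Jp_J^2=2^{n-2}\Big(P^2+\frac{q^2-1}{p^2-1}\Big).$$
Multiplying by $2(p-1)^2$ gives $2^n(q-1)(pq-1)/(p+1)$. Subtracting this from $2^n(q-1)(pq-1)$ gives the closed formula. ∎

## 8. Proof of Theorem B

**Height one.** By Theorem A, the spectral sequence for $V(1)_*\tilde K$ lies in Adams weights $-1,\dots,2$. The only possible differential goes from weight $-1$ to weight $2$.

The triple $(l,\{0\},0)$ is never positive, and $(l,\emptyset,1)$ is always positive. So these two weights contain only $v_2$-power multiples of classes in family 3. Modulo $2p+2$, their degrees are $2p-1$ and $0$ respectively. Since $2p-2\not\equiv0$ modulo $2p+2$, the spectral sequence collapses.

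Freeness follows by lifting a basis. For this we use the self-map $v_2$ of $V(1)$ when $p\ge5$, and the self-map $v_2^9$ when $p=3$ [BP].

**Height two.** For $p\ge11$, the complex $V=V(3)=V(2)/v_3$ exists and has a unital multiplication [To]. We run §§3–7 with the homology theories
$$H(Y)=V_*Y,\qquad H^h(Y)=V_*(Y^{hS^1}),\qquad H^t(Y)=V_*(Y^{tS^1}).$$
Exactness is now automatic. The other inputs hold for the following reasons.

* Products are only used on $\mathbb Z$-modules. There $V_*$ embeds in mod $p$ homology, so the usual associativity and sign rules hold.
* We have $V_*\mathbb F_p=\Lambda(\varepsilon_0,\dots,\varepsilon_3)$ and $V_*\mathbb Z=\bar\Lambda$. Formula (3.2) and its variants follow by $\mathbb Z$-linearity. The classes not involving $\varepsilon_3$ come from $V(2)$.
* Identity (3.1) lies in Adams weight $-1$. The identities $\sigma\varepsilon_0=\mu$ and $D\varepsilon_n=cy$, the latter taken in the Postnikov filtration of $A$, lie in Adams weight $0$. These are the highest weights of each parity in $V_*\mathsf T$ and $V_*\mathbb F_p$. So all three identities hold exactly in homotopy.
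* The chain calculation in Proposition 5(3) is the usual chase in a $3\times3$ diagram of cofibre sequences. It holds, with the same sign, for spectra.

Lemmas 2–4 and Propositions 5–7 use only these inputs. They therefore give $V_*\tilde K\cong W$, graded by degree.

Step 1 of §7 is unchanged. The rest of the freeness proof used that the $h$-th Bockstein lowers the index by $h(p^3-1)+1$. Assign the topological basis vectors the same indices and Adams weights as before. Those weights lie in $[-2,2]$, so degree alone shows that the index drops by at least $h(p^3-1)-1$. With this loss of $2$, the four required inequalities become
$$2p^3-3>p^3-1+pP,\qquad P+1<q,\qquad P<q,\qquad pP+1<p^3-2 .$$
They hold for $P=p+1$ and $q=p^2$. Hence $V(2)_*\tilde K\cong\mathbb F_p[v_3]\otimes W$.

**The exact sequence.** By Quillen's computation, $K(\mathbb F)^\wedge_p\simeq\mathbb Z_p$. The boundary map $V(n)_*\mathbb Z\to V(n)_{*-1}\tilde K$ goes from a finite graded module to a free one, so it is zero. ∎
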